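\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\V}{\mathcal{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mix}{\mathsf{mix}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pr}[2]{(#1\,|\,#2)}
\newcommand{\ang}[2]{\langle #1,#2\rangle}
\newcommand{\Par}[1]{\medskip\noindent\textbf{#1}\ }

\title{Frobenius endomorphism monoids and nuclearity over the centre}
\author{Claude}
\date{Autonomous unpublished manuscript}

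\begin{document}

\begin{abstract}
De Lacroix and Santocanale showed that, in a symmetric star-autonomous
category with dualizing unit, an object having the unit as a retract is
nuclear exactly when its endomorphism monoid is Frobenius. We characterize
the objects with a Frobenius endomorphism monoid in every star-autonomous
category, assuming neither a retraction, nor a symmetry, nor that the unit is
dualizing. In the symmetric case with equalizers, they are the objects that
are nuclear over the centre of this monoid and whose dual over the centre is
their star-autonomous dual. We give the exact condition for such an object to
be nuclear. Among the categories that are generated by the unit and have
epi-mono factorizations, we determine those in which all such objects are
nuclear. It follows that the characterization of completely distributive
lattices by their endomorphism quantales extends to the modules over a
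commutative unital quantale $Q$ if and only if $Q$ is Girard and von Neumann
regular. We also treat reflexive objects of arbitrary autonomous categories.
\end{abstract}

\maketitle

\section{Introduction}

\Par{Context.}
A Frobenius quantale is a model of non-commutative linear logic with a
classical negation. On a quantale of endomaps, such a negation is a strong
constraint.

\begin{theorem}[See \cite{KP,EK,EGHK,San}]\label{thm:lattices}
A complete lattice is completely distributive precisely when its
sup-preserving endomaps form a Frobenius quantale.
\end{theorem}

Complete distributivity is nuclearity in the category of sup-lattices
\cite{HR}. Starting from this, de Lacroix and Santocanale found a categorical
form of Theorem~\ref{thm:lattices}. They call an object \emph{pseudo-affine}
if the tensor unit $I$ is a retract of it.

\begin{theorem}[{\cite[\S\S7--8]{dLS}}]\label{thm:dLS}
Let $A$ be an object of a symmetric $*$-autonomous category with dualizing
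object $I$. If $A$ is nuclear, then the monoid $[A,A]$ is Frobenius. The
converse holds when $A$ is pseudo-affine.
\end{theorem}

Whether the last hypothesis is needed is asked in \cite[\S9]{dLS}. The
published version \cite{dLS23} shows, by a counterexample in a category of
poset-valued sets, that it cannot simply be erased. It is not a necessary
condition either: a nontrivial irreducible representation of a finite group
is nuclear and is not pseudo-affine. Three questions therefore remain. Which
objects have a Frobenius endomorphism monoid? Which of these are nuclear? In
which categories are all of them nuclear?

\Par{Contribution.}
We work in a $*$-autonomous category $\V$ which need not be symmetric and
whose dualizing object $0$ is arbitrary. We write $A^*$ for the dual of $A$
with respect to $0$, and $A^\vee$ for its dual with respect to $I$.

The first question is answered by \emph{central adjunctions}
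(Definition~\ref{def:cadj}). These satisfy the usual triangle identities, but
the values of the counit are not required to lie in $I$. They are operators on
$A$ that commute with $[A,A]$.

\begin{thmIntro}\label{A}
For every object $A$ of $\V$, the Frobenius structures on $[A,A]$ are in
bijection with the central adjunctions between $A$ and $A^*$. If $\V$ is
symmetric and has equalizers, and $Z$ is the centre of $[A,A]$, then $[A,A]$
is Frobenius if and only if $A$ is a nuclear $Z$-module and $[A,Z]_Z\cong A^*$
as $Z$-modules.
\end{thmIntro}

For the second question, call $A$ \emph{trace-accessible} if
$A\otimes\ev:A\otimes A^\vee\otimes A\to A$ is a strong epimorphism. Every
pseudo-affine object has this property, and so does every nuclear object.

\begin{thmIntro}\label{B}
If $[A,A]$ is Frobenius, then $A$ is nuclear if and only if it is
trace-accessible.
\end{thmIntro}

In the setting of Theorem~\ref{thm:dLS}, the nuclear objects are thus exactly
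the trace-accessible objects with a Frobenius endomorphism monoid. The word
``strong'' cannot be omitted (Example~\ref{ex:order}).

We answer the third question under two assumptions on $\V$, neither of which
can be dropped from the statement (Example~\ref{ex:sharp}).

\begin{thmIntro}\label{C}
Suppose that $I$ is a generator of $\V$ and that epis and monos form a
factorization system. Then every $A$ with $[A,A]$ Frobenius is nuclear if and
only if, for each $d:I\to0$, there is $r:0\to I$ with $d\circ r\circ d=d$.
\end{thmIntro}

This determines how far Theorem~\ref{thm:lattices} extends to other quantales
of truth values.

\begin{thmIntro}\label{D}
For a commutative unital quantale $Q$, the following are equivalent:
\begin{enumerate}
\item the completely distributive $Q$-modules are exactly the modules $M$ for
which $\End_Q(M)$ is a Frobenius quantale;
\item $Q$ is a Girard quantale and each $w\in Q$ is a multiple of $w^2$.
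\end{enumerate}
\end{thmIntro}

Finally, we address the problem of relaxing $*$-autonomy, also raised in
\cite[\S9]{dLS}. Theorem~\ref{A} has a version for reflexive objects of any
autonomous category. The converse in Theorem~\ref{thm:dLS} fails in that
generality, and we identify the missing condition.

\Par{Related Work.}
The passage from adjoints to Frobenius monoids is well understood
\cite{Street}. For module categories it is governed by relative Serre functors
\cite{Shimizu}. Fuchs, Schaumann, Schweigert and Wood \cite{FSSW} extend this
to non-symmetric $*$-autonomous categories, also called Grothendieck--Verdier
categories \cite{Barr,BD}: an admissible object fixed by the Serre functor has
a Frobenius endomorphism monoid. When $\V$ acts on itself, admissible objects
are already nuclear, so their result goes in the direction opposite to ours.

Two of our ideas come from Morita theory \cite[Ch.~II]{Bass}. Theorem~\ref{A}
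is modelled on the fact that a generator is finitely generated projective over
its endomorphism ring, and Lemma~\ref{lem:morita} is the usual argument for
surjective Morita contexts. From \cite{dLS} we take the language of dual
pairings, the use of the duality between $[A,A]$ and $A\otimes A^*$, and the
construction of Frobenius structures on images, of which
Lemma~\ref{lem:image} is a variant. The nuclear modules over a quantale are
described in \cite{Balan}.

\Par{Structure of the paper.}
Section~\ref{sec:background} fixes the notation. Theorems~\ref{A}, \ref{B},
\ref{C} and~\ref{D} are proved in Sections~\ref{sec:central},
\ref{sec:nuclear}, \ref{sec:categories} and~\ref{sec:quantales},
respectively. Section~\ref{sec:autonomous} deals with autonomous categories,
and Section~\ref{sec:discussion} states what is left open.

\section{Background}\label{sec:background}

Monoidal categories are taken to be strict. In a biclosed one we write
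\[
\hom(X,W/Y)\cong\hom(X\otimes Y,W)\cong\hom(Y,X\backslash W),
\qquad [Y,W]=W/Y.
\]
An \emph{autonomous} category is a symmetric monoidal closed category. Fix an
object $0$. Following \cite[\S3]{dLS}, a map $X\otimes Y\to0$ is a \emph{dual
pairing} if it induces bijections
\[
\hom(W,Y)\cong\hom(X\otimes W,0),\qquad \hom(W,X)\cong\hom(W\otimes Y,0)
\]
for all $W$. A biclosed category is \emph{$*$-autonomous} if all the
evaluations $X\otimes(X\backslash0)\to0$ and $(0/X)\otimes X\to0$ are dual
pairings. Until Section~\ref{sec:autonomous}, $\V$ is such a category.

Put $X^*=X\backslash0$. The functor $(-)^*:\V^{\op}\to\V$ is an equivalence.
We have $I^*=0$ and $0^*\cong I$, and under these identifications $d^*=d$ for
each $d:I\to0$. Put also $A^\vee=[A,I]$, with evaluation
$\ev:A^\vee\otimes A\to I$, and let
\[
q_A=A\otimes\ev:A\otimes A^\vee\otimes A\to A.
\]
The transpose of $q_A$ is $\mix:A\otimes A^\vee\to[A,A]$, and $A$ is
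\emph{nuclear} if $\mix$ is invertible.

An epi is \emph{strong} if it has the diagonal fill-in property against all
monos. Left adjoints, such as $X\otimes-$ and $-\otimes X$, preserve epis and
strong epis. A mono through which a strong epi factors is invertible. A
\emph{point} of $X$ is a map $I\to X$. The points of $I$ are the
\emph{scalars}, and they form a commutative monoid.

We denote maps out of a tensor product by terms, with one variable for each
factor. A point $\eta:I\to X\otimes Y$ is inserted in a term as
$\eta^1\otimes\eta^2$. The two sides of each equation contain the same
variables, once each and in the same order. Our equations are therefore
equalities of morphisms, and they make no use of a symmetry. Dual pairings are
written $\pr{x}{y}$.

\begin{definition}
A \emph{Frobenius structure} on a monoid $E$ is a dual pairing
$\pi:E\otimes E\to0$ such that $\pi(ee',e'')=\pi(e,e'e'')$. We say that $E$ is
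\emph{Frobenius} if it has one.
\end{definition}

For symmetric $\V$, it is shown in \cite[\S5]{dLS} that this is equivalent to
the definition given there, and that the opposite of a Frobenius monoid is
Frobenius. The order of composition in $[A,A]$ is thus irrelevant when
comparing results.

\begin{lemma}\label{lem:frob}
Let $E$ be a monoid and $E\otimes W\to0$ a dual pairing. Let $E$ act on $W$ by
$\pr{e}{e'w}=\pr{ee'}{w}$. The formula $\pi(e,e')=\pr{e}{\varphi(e')}$ is a
bijection between Frobenius structures $\pi$ on $E$ and isomorphisms of left
$E$-modules $\varphi:E\to W$.
\end{lemma}

\begin{proof}
The formula is a bijection between all maps $\pi$ and all maps $\varphi$. By
the Yoneda lemma, $\pi$ is a dual pairing if and only if $\varphi$ is
invertible. Moreover $\pi(ee',e'')=\pr{e}{e'\varphi(e'')}$ and
$\pi(e,e'e'')=\pr{e}{\varphi(e'e'')}$, and these agree if and only if
$\varphi$ is $E$-linear.
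\end{proof}

\section{Central adjunctions}\label{sec:central}

The aim of this section is Theorem~\ref{A}. Fix an object $A$ and put
\[
B=A^*,\qquad E=[A,A]=A/A,\qquad F=A\backslash A.
\]
The monoid $E$ acts on $A$ on the left and the monoid $F$ acts on $A$ on the
right. These two actions do not commute in general. Also, $F$ acts on $B$ on
the left, by $\pr{a}{fb}=\pr{af}{b}$. A map into $E$, or into $F$, is
determined by its action on $A$.

\begin{lemma}\label{lem:pair}
The formula $\pr{e}{a\otimes b}=\pr{ea}{b}$ defines a dual pairing of $E$ with
$A\otimes B$. The associated action is $e(a\otimes b)=ea\otimes b$.
\end{lemma}

\begin{proof}
The bijections
$\hom(X,E)\cong\hom(X\otimes A,A)\cong\hom(X\otimes A\otimes B,0)$ identify
$E$ with $0/(A\otimes B)$, and the given map with the evaluation. The second
claim follows from $(ee')a=e(e'a)$.
\end{proof}

Call a map $z:X\to F$ \emph{central} if $(ea)z(x)=e(az(x))$. In \cite{dLS}, a
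point and a retraction are used to move a factor across the tensor sign of
$A\otimes A^*$. Central maps can always be moved in this way.

\begin{lemma}\label{lem:balanced}
A map $z:X\to F$ is central if and only if $az(x)\otimes b=a\otimes z(x)b$ as
maps $A\otimes X\otimes B\to A\otimes B$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pair}, the two maps are equal if and only if they have the
same pairing with $E$. These pairings are
\[
\pr{e(az(x))}{b}\qquad\text{and}\qquad\pr{ea}{z(x)b}=\pr{(ea)z(x)}{b}.
\]
Since $A\otimes B\to0$ is a dual pairing, they agree if and only if $z$ is
central.
\end{proof}

\begin{definition}\label{def:cadj}
A \emph{central adjunction} between $A$ and $B$ consists of a point
$\eta:I\to A\otimes B$ and a central map $\ang{-}{-}:B\otimes A\to F$ such
that
\begin{equation}\label{eq:triangles}
\eta^1\ang{\eta^2}{a}=a,\qquad\ang{b}{\eta^1}\eta^2=b.
\end{equation}
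\end{definition}

An ordinary adjunction between $A$ and $B$ gives a central one, by composing
its counit with the unit $I\to F$.

\begin{theorem}\label{thm:central}
Frobenius structures on $E$ are in bijection with central adjunctions between
$A$ and $B$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:frob} and~\ref{lem:pair}, a Frobenius structure amounts to
an $E$-linear isomorphism $\varphi:E\to A\otimes B$. The $E$-linear maps
$\varphi$ correspond to the points $\eta=\varphi(1)$, through
$\varphi(e)=e\eta^1\otimes\eta^2$. Likewise, the maps $p:A\otimes B\to E$
correspond to the maps $\ang{-}{-}:B\otimes A\to F$, through
\begin{equation}\label{eq:p}
p(a\otimes b)\,a'=a\ang{b}{a'},
\end{equation}
since both are transposes of maps $A\otimes B\otimes A\to A$. Inverses being
unique, it is enough to prove that $p$ is inverse to $\varphi$ if and only if
$(\eta,\ang{-}{-})$ is a central adjunction. For any $\eta$ and $p$,
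equation~\eqref{eq:p} gives
\begin{equation}\label{eq:composites}
p(\varphi(e))\,a=(e\eta^1)\ang{\eta^2}{a},\qquad
\varphi(p(a\otimes b))=a\ang{b}{\eta^1}\otimes\eta^2.
\end{equation}

Suppose that $p=\varphi^{-1}$. Then $p$ is $E$-linear, so
\[
(ea)\ang{b}{a'}=p(ea\otimes b)\,a'=e\bigl(p(a\otimes b)\,a'\bigr)
=e\bigl(a\ang{b}{a'}\bigr),
\]
and $\ang{-}{-}$ is central. Putting $e=1$ in the first equation of
\eqref{eq:composites} gives the first identity of \eqref{eq:triangles}.
Composing the second equation with the pairing $A\otimes B\to0$ gives
\[
\pr{a}{b}=\pr{a\ang{b}{\eta^1}}{\eta^2}=\pr{a}{\ang{b}{\eta^1}\eta^2}.
\]
As this is a dual pairing, the second identity follows.

Conversely, suppose that $(\eta,\ang{-}{-})$ is a central adjunction. By
\eqref{eq:composites} and centrality,
$p(\varphi(e))\,a=e(\eta^1\ang{\eta^2}{a})=ea$, so $p\circ\varphi=\id$. By
\eqref{eq:composites} and Lemma~\ref{lem:balanced},
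\[
\varphi(p(a\otimes b))=a\otimes\ang{b}{\eta^1}\eta^2=a\otimes b.\qedhere
\]
\end{proof}

Assume now that $\V$ has equalizers. By duality it has coequalizers, and the
tensor preserves them, so tensor products of bimodules are available. Let
$Z\to F$ be the equalizer of the two maps $F\to(E\otimes A)\backslash A$
obtained by transposing $(ea)f$ and $e(af)$. A map into $F$ is central if and
only if it factors through $Z$. The unit of $F$ is central, and so is a product
of central maps, so $Z$ is a submonoid of $F$. Thus $A$ is a right $Z$-module
and $B$ is a left $Z$-module. When $\V$ is symmetric, $F$ is the opposite of
$E$ and $Z$ is the centre of $E$. In that case the $Z$-modules form an
autonomous category, with tensor $\otimes_Z$ and internal hom $[-,-]_Z$.

\begin{theorem}\label{thm:centre}
If $\V$ has equalizers, the following are equivalent:
\begin{enumerate}
\item $E$ is Frobenius;
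\item the modules $A$ and $B$ are adjoint: there are a map $I\to A\otimes_ZB$
and a $Z$-bimodule map $B\otimes A\to Z$ satisfying the triangle identities.
\end{enumerate}
If $\V$ is also symmetric, they are equivalent to:
\begin{enumerate}
\item[(3)] $A$ is a nuclear $Z$-module and $[A,Z]_Z\cong A^*$ as $Z$-modules.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:balanced}, the two maps $A\otimes Z\otimes B\to A\otimes B$
are equal, so $A\otimes_ZB=A\otimes B$. The triangle identities in (2) then
become \eqref{eq:triangles}. Hence the data in (2) form a central adjunction,
and (1) follows by Theorem~\ref{thm:central}.

Conversely, the counit of a central adjunction factors through $Z$, and it
remains to see that it is a bimodule map. For a variable $z$ of type $Z$,
equation~\eqref{eq:p} gives
\begin{align*}
a\ang{zb}{a'}&=p(a\otimes zb)\,a'=p(az\otimes b)\,a'=a\bigl(z\ang{b}{a'}\bigr),\\
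a\ang{b}{a'z}&=p(a\otimes b)(a'z)=\bigl(p(a\otimes b)\,a'\bigr)z
=a\bigl(\ang{b}{a'}z\bigr).
\end{align*}

In the symmetric case $Z$ is commutative. Bimodule maps $B\otimes A\to Z$ are
then the same as $Z$-linear maps $B\otimes_ZA\to Z$, and points of
$A\otimes_ZB$ are the same as $Z$-linear maps $Z\to A\otimes_ZB$. So (2) says
that $A$ and $B$ are adjoint in the autonomous category of $Z$-modules. In an
autonomous category an object has an adjoint exactly when it is nuclear, and
the adjoint is its internal hom into the unit \cite[\S6]{dLS}. This gives the
equivalence with (3).
\end{proof}

Theorems~\ref{thm:central} and~\ref{thm:centre} prove Theorem~\ref{A}. We
illustrate the criterion in a familiar setting.

\begin{example}\label{ex:artin}
Let $R$ be a commutative Artinian local ring with residue field $k$. Finitely
generated $R$-modules form a $*$-autonomous category, with $0$ the injective
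hull of $k$. Let $M\neq0$ be such a module and put
$S=R/\operatorname{ann}M$. Then \emph{$\End_R(M)$ is Frobenius if and only if
$M$ is free over $S$ and $S^*\cong S$.}

If $M$ is free over $S$, then $Z=S$, and Theorem~\ref{thm:centre} shows that
the conditions are sufficient. Conversely, let $\End_R(M)$ be Frobenius. By the
same theorem, $M$ is a faithful finitely generated projective $Z$-module, so
$Z$ is a direct summand of some $M^n$. The $R$-linear endomorphisms of $M^n$
are $Z$-linear, hence so are those of $Z$. If $R\to Z$ were not onto, a
composite $Z\twoheadrightarrow Z/R1\twoheadrightarrow k\hookrightarrow Z$
would be a nonzero $Z$-linear map killing $1$. So $Z=S$, which is local.
Therefore $M$ and $M^*$ are free over $S$. Then $S^*$ is free, and it has rank
one since it has the length of $S$.

For $R=\ZZ/4$ we have $0\cong I$, and the module $\ZZ/2$ is a finite example
of a non-nuclear object with a Frobenius endomorphism monoid.
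\end{example}

\section{From central adjunctions to nuclearity}\label{sec:nuclear}

We keep the notation of the previous section and prove Theorem~\ref{B}.

\begin{definition}
An object $A$ is \emph{trace-accessible} if $q_A$ is a strong epi.
\end{definition}

The name is borrowed from module theory, where the condition says that $A$
equals its product with its trace ideal. It holds whenever
$\ev:A^\vee\otimes A\to I$ is a strong epi. Since every map $X\otimes A\to I$
factors through $\ev$, it holds as soon as $I$ is a retract, or just a strong
quotient, of some $X\otimes A$. In particular, pseudo-affine objects are
trace-accessible.

Put $T=A\otimes A^\vee$. The monoid $E$ acts on $T$ on the left through $A$. It
acts on the right through $A^\vee$, by $\ev(ge\otimes a)=\ev(g\otimes ea)$. For
variables $t,t'$ of type $T$ we have
\begin{equation}\label{eq:mix}
\mix(te)=\mix(t)\,e,\qquad\mix(t)\,t'=t\,\mix(t').
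\end{equation}
Indeed, both sides of the first equation act on $a$ as $q_A(t\otimes ea)$, and
both sides of the second are the map $A\otimes\ev\otimes A^\vee$.

\begin{lemma}\label{lem:morita}
If $\mix:T\to E$ is epi, then it is mono.
\end{lemma}

\begin{proof}
Let $h,k:X\to T$ satisfy $\mix\circ h=\mix\circ k$. By \eqref{eq:mix},
\[
h(x)\,\mix(t)=\mix(h(x))\,t=\mix(k(x))\,t=k(x)\,\mix(t).
\]
Since $X\otimes\mix$ is epi, $h(x)e=k(x)e$. Now put $e=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
If $A$ is nuclear, then $\mix^{-1}(1)\otimes A$ is a section of $q_A$, and a
split epi is strong.

Conversely, let $q_A$ be a strong epi. Let $p:A\otimes B\to E$ be the
$E$-linear isomorphism given by a Frobenius structure, as in
Theorem~\ref{thm:central}. Then
\[
p\circ(q_A\otimes B):T\otimes A\otimes B\to E
\]
is a strong epi. By linearity of $p$ and \eqref{eq:mix}, it sends
$t\otimes a\otimes b$ to
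\[
p(\mix(t)a\otimes b)=\mix(t)\,p(a\otimes b)=\mix\bigl(t\,p(a\otimes b)\bigr).
\]
So a strong epi factors through $\mix$. Hence $\mix$ is epi, then mono by
Lemma~\ref{lem:morita}, and therefore invertible.
\end{proof}

\begin{corollary}
Let $\V$ be abelian, with $0=I$ a simple object. If $[A,A]$ is Frobenius, then
$A$ is nuclear.
\end{corollary}

\begin{proof}
We may assume that $A$ is nonzero. Then $A^\vee$ is nonzero, since $(-)^\vee$
is an anti-equivalence. So $\ev$, the transpose of $\id_{A^\vee}$, is a nonzero
map into a simple object. It is therefore an epi, and epis are strong in an
abelian category.
\end{proof}

\begin{example}\label{ex:order}
It is not enough that $q_A$ be epi, even if $\V$ is symmetric, $0=I$ and
$[A,A]$ is commutative. Let $R=\ZZ[2i]$. Let $\V$ consist of the $R$-modules
that are free of finite rank over $\ZZ$, with the tensor product over $R$ taken
modulo torsion. The coefficient of $2i$ in a product is a unimodular form on
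$R$, so $R\cong\Hom_\ZZ(R,\ZZ)$. Hence $\Hom_R(M,R)\cong\Hom_\ZZ(M,\ZZ)$
naturally in $M$, and $R$ is dualizing.

Take $A=\ZZ[i]$. Then $E=\ZZ[i]$ is isomorphic to $\Hom_\ZZ(E,\ZZ)$ as an
$E$-module, so it is Frobenius. The dual $A^\vee$ is the conductor $2\ZZ[i]$,
so $q_A$ has image $2A$. This is a proper submodule of finite index. Thus $q_A$
is an epi of $\V$ which is not strong, and $A$ is not nuclear.
\end{example}

\section{From objects to categories}\label{sec:categories}

In this section we prove Theorem~\ref{C}. We assume that the classes of all
epis and of all monos form a factorization system on $\V$. Then every epi is
strong, and a map that is both epi and mono is invertible. The following
objects will serve as test cases.

\begin{lemma}\label{lem:image}
Let $d:I\to0$ factor as $m\circ s$, with $s:I\to S$ epi and $m:S\to0$ mono.
Then $m=s^*\circ\psi$ for an isomorphism $\psi:S\to S^*$, evaluation at $s$ is
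an isomorphism $c:[S,S]\to S$, and $[S,S]$ is Frobenius.
\end{lemma}

\begin{proof}
The equality $d=d^*=s^*\circ m^*$ is a second epi-mono factorization of $d$,
which gives $\psi$. The map $c$ is mono because $X\otimes s$ is epi for every
$X$. It is epi because it sends the unit of $[S,S]$ to $s$. So $c$ is
invertible, and we use it to view $S$ as a monoid with unit $s$.

Consider the associative pairing $\pi(x,y)=m(xy)$ and its transpose
$\varphi:S\to S^*$. Putting $x=s$ gives $s^*\circ\varphi=m$. Since $s^*$ is
mono, $\varphi=\psi$. Hence $\pi$ is a dual pairing.
\end{proof}

Recall that $I$ is a \emph{generator} if parallel maps that agree on all points
are equal.

\begin{theorem}\label{thm:categories}
If $I$ is a generator, the following are equivalent:
\begin{enumerate}
\item every object $A$ with $[A,A]$ Frobenius is nuclear;
\item the image of every map $I\to0$ is nuclear;
\item for every $d:I\to0$ there is $r:0\to I$ with $d\circ r\circ d=d$;
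\item every object is trace-accessible.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{B} gives (4)$\Rightarrow$(1), and Lemma~\ref{lem:image} gives
(1)$\Rightarrow$(2). In the rest of the proof, juxtaposition of maps denotes
composition.

(2)$\Rightarrow$(3). Use the notation of Lemma~\ref{lem:image}, and let
$s^\vee=\ev\circ(S^\vee\otimes s):S^\vee\to I$. Since $S$ is nuclear, the map
\[
v=s\circ s^\vee=c\circ\mix\circ(s\otimes S^\vee):S^\vee\to S
\]
is epi. The points of $S^\vee$ correspond to the maps $g:S\to I$, and $v$ sends
$g$ to the point $sgs$. Suppose that $sgs=sg's$. As scalars commute, for every
$h:S\to I$ we have
\[
g(shs)=(gs)(hs)=h(sgs)=h(sg's)=(g's)(hs)=g'(shs).
\]
So $gv$ and $g'v$ agree on all points. Hence $gv=g'v$, and $g=g'$. Thus $v$ is
injective on points. It is therefore mono, and so invertible.

It follows that $s$ has a section $i$. Then $s^*$ has the retraction $i^*$, so
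$m=s^*\psi$ has a retraction $n$. For $r=in$ we get $drd=m(si)(nm)s=d$.

(3)$\Rightarrow$(4). By duality, $0$ is a cogenerator. To prove that $q_A$ is
epi, it is thus enough to show that $b=b'$ whenever $b,b':A\to0$ satisfy
$bq_A=b'q_A$. Let $a$ be a point of $A$, and put $d=ba$ and $d'=b'a$. Choose
$r,r'$ with $drd=d$ and $d'r'd'=d'$, and consider the scalars $u=rd$ and
$u'=r'd'$.

Let $g$ be the point of $A^\vee$ that corresponds to $rb:A\to I$. Then
$q_A\circ(a\otimes g\otimes a)=au$. Composing with $b$ and with $b'$ gives
$du=d'u$, that is, $d=d'u$. In the same way $d'=du'$. Therefore
\[
d=d'u=du'u=duu'=du'=d'.
\]
So $b$ and $b'$ agree on all points, and $b=b'$.
\end{proof}

When $0=I$, condition (3) says that the monoid of scalars is von Neumann
regular.

\begin{example}\label{ex:sharp}
Both assumptions on $\V$ are needed for Theorem~\ref{C}. In the category of
free abelian groups of finite rank, $I$ is a generator and all objects are
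nuclear, but the scalar $2$ is not regular.

For the other assumption, let $k$ be a field and let $G$ be $\ZZ$ or $\ZZ/2$.
Grade $R=k[x]/(x^2)$ by $G$, with $x$ in degree $1$. Let $\V_G$ be the category
of finite-dimensional graded $R$-modules and maps of degree zero, with the
symmetry that involves no signs. It is abelian and $*$-autonomous with $0=I$.
Its scalars form the field $k$, so (3) holds for both choices of $G$.

For $G=\ZZ/2$, condition (1) fails. Let $M$ be killed by $x$ and have dimension
one in each degree. It is not projective, hence not nuclear. If $\tau$ is an
invertible odd operator on $M$, then
$\pi(e,e')=\operatorname{tr}(ee'\tau)\,x$ is a Frobenius structure on
$[M,M]=\End_k(M)$.

For $G=\ZZ$, condition (1) holds. Let $M$ be nonzero with $[M,M]$ Frobenius.
Forgetting the grading, Example~\ref{ex:artin} shows that $M$ is either free,
and then nuclear, or killed by $x$. In the second case, the degrees occurring
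in $[M,M]$ are symmetric about zero, while those occurring in $[M,M]^*$ are
symmetric about one. This contradicts $[M,M]\cong[M,M]^*$.
\end{example}

\section{Modules over a quantale}\label{sec:quantales}

Let $Q$ be a commutative unital quantale. We use the following known facts.
The $Q$-modules form a complete symmetric $*$-autonomous category with $I=Q$,
$0=Q^{\op}$ and $M^*=M^{\op}$, where $Q$ acts on $M^{\op}$ by residuation
\cite{JT,EGHK}. A module is nuclear if and only if it is completely
distributive as a $Q$-category \cite{Balan}, if and only if it is projective
\cite{Stubbe}.

The points of a module are its elements, so $I$ is a generator and the monoid
of scalars is $Q$. Monos are the injections and, by duality, epis are the
surjections. Hence Section~\ref{sec:categories} applies.

For a monoid $E$ in this category, the left $E$-linear maps $E\to E^{\op}$ are
the maps $y\mapsto d/y=\bigvee\{x\mid xy\le d\}$ with $d\in E$. Such a map is
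one half of a Galois connection, so it is bijective exactly when $d$ is a
dualizing element. By Lemma~\ref{lem:frob}, $E$ is thus Frobenius if and only
if its underlying quantale is a Frobenius quantale. In particular, $0\cong I$
if and only if $Q$ is a Girard quantale.

Theorem~\ref{thm:centre} now gives a description valid for every $Q$.

\begin{corollary}
Let $M$ be a $Q$-module and let $Z$ be the centre of $\End_Q(M)$. Then
$\End_Q(M)$ is a Frobenius quantale if and only if $M$ is projective over $Z$
and $\Hom_Z(M,Z)\cong M^{\op}$ as $Z$-modules.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{D}]
Assume (1). The module $Q$ is nuclear, so $Q=\End_Q(Q)$ is a Girard quantale
and we may take $0=I$. By Theorem~\ref{thm:categories}, each $w\in Q$ is of the
form $wrw$.

Assume (2). Again we may take $0=I$. Nuclear modules then have Frobenius
endomorphism quantales by Theorem~\ref{thm:dLS}, and the converse holds by
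Theorem~\ref{thm:categories}.
\end{proof}

\begin{example}
The two-element quantale gives back Theorem~\ref{thm:lattices}. Condition (2)
of Theorem~\ref{D} also holds for all complete Boolean algebras, for the finite
Sugihara chains, and for $([-\infty,\infty],+)$. If the unit of $Q$ is its top
element, then $w=w^2r\le w^2\le w$ forces $Q$ to be a frame, and a Girard frame
is Boolean. So, among integral quantales, Theorem~\ref{thm:lattices} extends to
the complete Boolean algebras and to no others. It fails, for instance, over
the {\L}ukasiewicz quantale.
\end{example}

\section{Autonomous categories}\label{sec:autonomous}

In this section $\V$ is any autonomous category and $0$ is any object. An
object $X$ is \emph{reflexive} if $X\to X^{**}$ is invertible. This holds if
and only if $X$ is part of a dual pairing, and then $X\otimes X^*\to0$ is one
\cite[\S3]{dLS}.

Let $A$ be reflexive and define $B$, $E$, $F$ as before. The proof of
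Lemma~\ref{lem:pair} still gives $E\cong(A\otimes B)^*$. Put $W=E^*$. The
canonical map $j:A\otimes B\to W$ into the bidual is given by
$\pr{e}{j(a\otimes b)}=\pr{ea}{b}$, and it is $E$-linear.

Suppose that $E$ is reflexive. Then $\hom(X\otimes W,0)$ and
$\hom(X\otimes A\otimes B,0)$ are both in bijection with $\hom(X,E)$, and the
resulting bijection between them is composition with $X\otimes j$. Using the
symmetry and transposing, we obtain:
\begin{itemize}
\item[$(\dagger)$] if $Y$ is isomorphic to the dual of some object, every map
$X\otimes A\otimes B\otimes X'\to Y$ extends uniquely along
$X\otimes j\otimes X'$.
\end{itemize}
This applies when $Y$ is $0$, $A$, $B$, $E$ or $W$. Given a point $\eta$ of $W$
and a term $\tau(x,a,b,x')$ with values in such a $Y$, let
$\tau(x,\eta^1,\eta^2,x')$ denote its extension evaluated at $\eta$. By
uniqueness, this reading is compatible with substitution in the other
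variables, and with inserting $\tau$ in a larger term with values in a dual.
Also $j(\eta^1\otimes\eta^2)=\eta$. The equations \eqref{eq:triangles} thus
make sense, and they define central adjunctions \emph{with unit in the bidual}.

\begin{theorem}\label{thm:autonomous}
Let $A$ be a reflexive object of an autonomous category. Then $[A,A]$ is
Frobenius if and only if it is reflexive and there is a central adjunction
between $A$ and $A^*$ with unit in the bidual.
\end{theorem}

\begin{proof}
A Frobenius monoid is part of a dual pairing, so we may assume that $E$ is
reflexive. By Lemma~\ref{lem:frob}, Frobenius structures correspond to
$E$-linear isomorphisms $\varphi:E\to W$. Each $E$-linear map has the form
$\varphi(e)=e\eta=j(e\eta^1\otimes\eta^2)$. By $(\dagger)$, the maps
$p:W\to E$ correspond to the maps $\ang{-}{-}$, through
$p(j(a\otimes b))\,a'=a\ang{b}{a'}$. Equations~\eqref{eq:composites} become
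\[
p(\varphi(e))\,a=(e\eta^1)\ang{\eta^2}{a},\qquad
\varphi(p(j(a\otimes b)))=j(a\ang{b}{\eta^1}\otimes\eta^2).
\]

If $p=\varphi^{-1}$, then $p\circ j$ is $E$-linear, so $\ang{-}{-}$ is central.
The identities \eqref{eq:triangles} follow as before, by putting $e=1$ in the
first equation and pairing the second with the unit of $E$.

Conversely, given a central adjunction, the first equation yields
$p\circ\varphi=\id$. The proof of Lemma~\ref{lem:balanced} shows that
$j(az(x)\otimes b)=j(a\otimes z(x)b)$ for central $z$. So the second equation
yields $\varphi\circ p\circ j=j$, and $\varphi\circ p=\id$ by $(\dagger)$.
\end{proof}

\begin{corollary}\label{cor:autonomous}
In an autonomous category with $0=I$, an object $A$ is nuclear if and only if
$[A,A]$ is Frobenius, $A$ is trace-accessible, and both $A$ and $A\otimes A^*$
are reflexive.
\end{corollary}

\begin{proof}
Let $A$ be nuclear. Then so is $A\otimes A^*\cong[A,A]$, and nuclear objects
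are reflexive. The map $q_A$ is split epi, and the adjunction between $A$ and
$A^*$ makes $[A,A]$ Frobenius by Theorem~\ref{thm:autonomous}.

Conversely, under the stated conditions $j$ is invertible, so there is an
$E$-linear isomorphism $A\otimes B\to E$. This is the only consequence of
$*$-autonomy used in the proof of Theorem~\ref{B}.
\end{proof}

\begin{example}
Reflexivity of $A\otimes A^*$ cannot be omitted. Consider modules over the
normal domain $R=k[x,y,z]/(xy-z^2)$. The ideal $J=(x,z)$ is reflexive and not
projective, and $\End_R(J)=R$. So $A=R\oplus J$ is reflexive and pseudo-affine,
and it is not nuclear. Yet
\[
\End_R(A)=\begin{pmatrix}R&J^*\\J&R\end{pmatrix}
\]
is Frobenius, because its trace form is a sum of the dual pairings of $R$ with
$R$ and of $J$ with $J^*$. This is a case of a known property of reflexive
modules over normal domains, see \cite{IR}.
\end{example}

\begin{example}
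Consider Banach spaces and bounded maps, with the projective tensor product and
$0=I$. Here \emph{$[A,A]$ is Frobenius if and only if $A$ is
finite-dimensional.} Finite-dimensional spaces are nuclear, which gives one
direction. For the other, let $A$ be nonzero with $[A,A]$ Frobenius. By the
Hahn--Banach theorem $A$ is pseudo-affine. It is therefore a retract of the
reflexive space $[A,A]$, and so is reflexive. The space $A\otimes A^*$ has the
reflexive dual $[A,A]$, so it is reflexive too. By
Corollary~\ref{cor:autonomous}, the identity of $A$ is a nuclear operator. It
is then compact, and $A$ is finite-dimensional.
\end{example}

\section{Discussion and future work}\label{sec:discussion}

Theorems~\ref{A} and~\ref{B} hold for all objects of all $*$-autonomous
categories. Theorem~\ref{C} is less general, and we have no classification of
the categories satisfying condition (1) of Theorem~\ref{thm:categories} once
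its two assumptions are removed. Example~\ref{ex:sharp} limits the form that
such a classification could take. The categories $\V_\ZZ$ and $\V_{\ZZ/2}$ have
the same scalars and the same ideals of the unit, with the same products, and
only the first satisfies (1). A general answer must therefore use finer data,
presumably including the action of the invertible objects.

In Theorem~\ref{thm:autonomous}, reflexivity of $A$ is essential. The subgroup
of $\mathbb{Q}$ generated by the inverses of the primes has endomorphism ring
$\ZZ$, which is Frobenius, while its dual is zero. For such objects no
description in terms of $A^*$ can be expected. We leave open whether that
theorem extends to non-symmetric biclosed categories, since our proof of
$(\dagger)$ uses the symmetry.

\begin{thebibliography}{99}

\bibitem{Balan} A.~Balan, \emph{On the tensor product of completely
distributive quantale-enriched categories}, arXiv:2501.12014 (2025).

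\bibitem{Barr} M.~Barr, \emph{Nonsymmetric $*$-autonomous categories},
Theoret. Comput. Sci. 139 (1995), 115--130.

\bibitem{Bass} H.~Bass, \emph{Algebraic K-theory}, Benjamin, New York, 1968.

\bibitem{BD} M.~Boyarchenko and V.~Drinfeld, \emph{A duality formalism in the
spirit of Grothendieck and Verdier}, arXiv:1108.6020 (2011).

\bibitem{EK} J.~M.~Egger and D.~Kruml, \emph{Girard couples of quantales},
Appl. Categ. Structures 18 (2010), 123--133.

\bibitem{EGHK} P.~Eklund, J.~Guti\'errez Garc\'ia, U.~H\"ohle and
J.~Kortelainen, \emph{Semigroups in complete lattices}, Developments in
Mathematics 54, Springer, 2018.

\bibitem{FSSW} J.~Fuchs, G.~Schaumann, C.~Schweigert and S.~Wood,
\emph{Grothendieck--Verdier module categories, Frobenius algebras and relative
Serre functors}, arXiv:2405.20811 (2024).

\bibitem{HR} D.~A.~Higgs and K.~A.~Rowe, \emph{Nuclearity in the category of
complete semilattices}, J. Pure Appl. Algebra 57 (1989), 67--78.

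\bibitem{IR} O.~Iyama and I.~Reiten, \emph{Fomin--Zelevinsky mutation and
tilting modules over Calabi--Yau algebras}, Amer. J. Math. 130 (2008),
1087--1149.

\bibitem{JT} A.~Joyal and M.~Tierney, \emph{An extension of the Galois theory
of Grothendieck}, Mem. Amer. Math. Soc. 51 (1984), no.~309.

\bibitem{KP} D.~Kruml and J.~Paseka, \emph{Algebraic and categorical aspects of
quantales}, Handbook of Algebra, vol.~5, Elsevier, 2008, 323--362.

\bibitem{dLS} C.~de~Lacroix and L.~Santocanale, \emph{Frobenius structures in
star-autonomous categories}, arXiv:2207.13912 (2022).

\bibitem{dLS23} C.~de~Lacroix and L.~Santocanale, \emph{Frobenius structures in
star-autonomous categories}, CSL 2023, LIPIcs 252, 18:1--18:20.

\bibitem{San} L.~Santocanale, \emph{Dualizing sup-preserving endomaps of a
complete lattice}, ACT 2020, EPTCS 333, 335--346.

\bibitem{Shimizu} K.~Shimizu, \emph{Relative Serre functor for comodule
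algebras}, arXiv:1904.00376 (2019).

\bibitem{Street} R.~Street, \emph{Frobenius monads and pseudomonoids},
J. Math. Phys. 45 (2004), 3930--3948.

\bibitem{Stubbe} I.~Stubbe, \emph{Towards ``dynamic domains'': totally
continuous cocomplete $\mathcal{Q}$-categories}, Theoret. Comput. Sci. 373
(2007), 142--160.

\end{thebibliography}

\end{document}
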